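\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\SPEX}{\mathrm{SPEX}_{\mathcal P}}

\begin{document}

\title{\bf The sharp range of the structural theorem for spectral extremal planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $\SPEX(n,F)$ be the set of $F$-free planar graphs of order $n$ with the largest spectral radius, where $F$ is not a subgraph of $K_{2,n-2}$. Wang, Huang and Lin proved that the connected members of $\SPEX(n,F)$ contain $K_{2,n-2}$ when $F$ is planar, $n\ge 2.67\times 9^{17}$ and $|V(F)|\le 9n/10$. We prove that all members contain $K_{2,n-2}$ as soon as
$$n\ge 6347\quad\text{and}\quad |V(F)|<n+2-\sqrt{9n/2+3}.$$
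The bound on $|V(F)|$ is best possible for every $n\ge 6347$, and the statement is false for $n=6346$. For forbidden families and $n\ge 1000$, we show that the corresponding threshold is $n-\sqrt{8n}+O(1)$. As applications, we find the extremal graphs for the wheel $W_k$, the friendship graph $F_k$ and the matching $(k+1)K_2$ for all $n\ge1000$ and all $k$ for which the forbidden graph has at most $n$ vertices.

\section{Introduction}

A graph is \textit{$\mathcal F$-free} if no member of the family $\mathcal F$ occurs in it as a subgraph. The Tur\'an problem asks how many edges such a graph can have. Dowden \cite{Dow} posed this question for planar graphs, and Nikiforov \cite{Nik} developed the version in which the number of edges is replaced by the \textit{spectral radius} $\rho(G)$, the largest eigenvalue of the adjacency matrix $A(G)$. We write $G+H$ for the join of $G$ and $H$, and $P_k$ for the path on $k$ vertices. A \textit{linear forest} is a disjoint union of paths.

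Ellingham and Zha \cite{EZ} showed that planar graphs of order $n\geq 3$ satisfy $\rho\le 2+\sqrt{2n-6}$. Boots and Royle \cite{BR} and Cao and Vince \cite{CV} conjectured that $K_2+P_{n-2}$ has the largest spectral radius among them. Tait and Tobin \cite{TT} proved this for large $n$, and Liu, Ning and Wang \cite{LNW} recently proved it for all $n\ge 9$.

Let $\SPEX(n,\mathcal F)$ be the set of graphs of largest spectral radius among the $\mathcal F$-free planar graphs of order $n$, and put $\SPEX(n,F)=\SPEX(n,\{F\})$. These sets have been studied for disjoint cycles \cite{FLS} and for many other forbidden graphs \cite{LLYC,XC,YL,ZW}. The usual first step is to find a spanning $K_{2,n-2}$ in an extremal graph. Extending a result of Fang, Lin and Shi \cite{FLS}, Wang, Huang and Lin carried out this step in general.

\begin{thm}[\cite{WHL}]\label{thm:old}
If $F$ is planar, $F\not\subseteq K_{2,n-2}$ and $n\ge\max\{2.67\times 9^{17},\frac{10}{9}|V(F)|\}$, then every connected graph in $\SPEX(n,F)$ contains $K_{2,n-2}$.
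\end{thm}

Xu, Lin and Fang \cite{XLF} and Zhang \cite{Zha} obtained this conclusion for long cycles when $n\ge1.8\times10^{17}$. An analogue for $1$-planar graphs \cite{LWZ} requires $n\ge\max\{10^{19},2|V(F)|\}$. The argument of \cite{LNW} works for small $n$, but it relies on the extremal graph being a triangulation, which need not be the case when a planar $F$ is forbidden.

In this paper, we determine how large $F$ may be in Theorem \ref{thm:old}. The connectivity hypothesis is not needed. The hypothesis $F\not\subseteq K_{2,n-2}$ is clearly necessary.

\begin{thm}\label{thm:main}
Let $n\ge 6347$, and let $F$ be a graph with $F\not\subseteq K_{2,n-2}$ and
\begin{equation}\label{eq:range}
|V(F)|<n+2-\sqrt{9n/2+3}.
\end{equation}
Then every $G\in\SPEX(n,F)$ has the following properties.
\begin{enumerate}[(i)]
\item There are two vertices $u,v$ adjacent to all the remaining $n-2$ vertices. Their entries in the Perron vector are equal and are the largest.
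\item Either $G-\{u,v\}$ is a linear forest, or $G\cong 2K_1+C_{n-2}$.
\end{enumerate}
\end{thm}

Neither numerical hypothesis of Theorem \ref{thm:main} can be relaxed. Let $T_m$ be the planar graph obtained from the star $K_{1,m-1}$ by adding one edge.

\begin{thm}\label{thm:sharp}
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $n\ge6347$ and $n+2-\sqrt{9n/2+3}\le m\le n-1$;
\item $n=6346$ and $m=6179$, in which case $T_m$ satisfies \eqref{eq:range}.
\end{enumerate}
Then all graphs in $\SPEX(n,T_m)$ are connected, and none of them contains $K_{2,n-2}$.
\end{thm}

With a stronger restriction on the order, we can forbid a whole family and allow smaller $n$.

\begin{thm}\label{thm:fam}
Let $n\ge1000$. Let $\mathcal F$ be a family of graphs of order at most $m$ such that $K_{2,n-2}$ is $\mathcal F$-free. Suppose that one of the following holds:
\begin{enumerate}[(a)]
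\item $m\le n-\sqrt{8n}-73$;
\item $K_2+H$ is $\mathcal F$-free for some linear forest $H$ with $n-2$ vertices and $\ell$ components, and $\ell\le 8$ or $m\le n-\ell/8$.
\end{enumerate}
Then every $G\in\SPEX(n,\mathcal F)$ has properties (i) and (ii) of Theorem \ref{thm:main}. On the other hand, for each $m$ with $n-\sqrt{8n}+5\le m\le n$, there is such a family, with two members, for which (i) fails.
\end{thm}

We do not determine the best additive constant in (a), and we make no claim for $n<1000$.

Let $W_k=K_1+C_{k-1}$ be the wheel and $F_k=K_1+kK_2$ the friendship graph. The extremal graphs below were identified in \cite{WHL} when $n$ is at least $2.67\times9^{17}$ and also exponentially large in $k$. We cover the whole range of $k$. Here $P_0$ is the graph with no vertices.

\begin{thm}\label{thm:app}
Let $n\ge 1000$.
\begin{enumerate}[(i)]
\item For $3\le k\le n$, the only graph in $\SPEX(n,W_k)$ is
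$$W_{n,k}=\begin{cases}K_{2,n-2},& k=3,\\ 2K_1+C_{n-2},&k=4,\\
K_2+\bigl(hP_{k-3}\cup P_{n-2-h(k-3)}\bigr),\ \ h=\lfloor\frac{n-2}{k-3}\rfloor,&k\ge5.\end{cases}$$
\item Let $k\ge2$, and let $F$ be $F_k$ or $(k+1)K_2$, with $|V(F)|\le n$. The only graph in $\SPEX(n,F)$ is
$$M_{n,k}=K_2+\bigl(P_{2k-3}\cup(n-2k+1)K_1\bigr).$$
\end{enumerate}
\end{thm}

For $k=1$, we have $F_1=W_3$, and the extremal $2K_2$-free graph is plainly the star.

As in \cite{TT,FLS,WHL}, we locate two dominant vertices and reattach to them every vertex that is not their common neighbour. The new ingredients are in Section \ref{sec:key}. We bound the total Perron weight of the exceptional vertices by an absolute constant, and deduce that there are at most $\sqrt{8n}+O(1)$ of them. We then obtain a sharp lower bound on the larger degree of the two dominant vertices.

\section{Key lemmas}\label{sec:key}

For a vertex $w$ and a vertex set $S$, let $N_S(w)$ be the set of neighbours of $w$ in $S$, and let $d_S(w)=|N_S(w)|$. We write $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. A planar graph on $k\ge3$ vertices has at most $3k-6$ edges, and at most $2k-4$ edges if it is bipartite. Throughout the paper,
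$$t=\sqrt{2n-4}=\rho(K_{2,n-2}),\qquad Q(G,\lambda,Y)=Y^T(A(G)-\lambda I)Y .$$
By the Rayleigh principle, $Q(G,\lambda,Y)>0$ implies $\rho(G)>\lambda$.

\begin{lem}\label{lem:test}
Let $H$ be a linear forest with $N$ vertices and $\ell$ components. Let $\lambda>2$ and $s=2/(\lambda-2)$. If $Y$ equals $1$ on $K_2$ and $s$ on $H$, then
$$Q(K_2+H,\lambda,Y)=s\bigl(2N-(\lambda-1)(\lambda-2)-2\ell s\bigr).$$
\end{lem}
\begin{proof}
The left side is $2-2\lambda+4Ns+2(N-\ell)s^2-\lambda Ns^2$. Now use $(\lambda-2)s=2$.
\end{proof}

In the rest of this section, $G$ is a planar graph, not necessarily connected, of order $n\ge1000$ with $\rho:=\rho(G)\ge t$. In particular $\rho\ge t>44.67$. Let $X=(x_w)$ be a nonnegative eigenvector for $\rho$. Let $u,v$ be vertices with its two largest entries, scaled so that
$$x_u\ge x_v,\qquad x_u+x_v=2 .$$
Put $\varepsilon=1$ if $uv\in E(G)$, and $\varepsilon=0$ otherwise. Define
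$$D=\{u,v\},\qquad R=N(u)\cap N(v),\qquad U=V(G)\setminus(D\cup R),\qquad c=|R|,\qquad a=|U|,$$
so that $2c+2a=t^2$. For $i=0,1$, let $U_i=\{w\in U:d_D(w)=i\}$. Finally, with $x(S)=\sum_{w\in S}x_w$, put
$$\xi=x(U),\qquad \xi_i=x(U_i),\qquad z=\max_{w\notin D}x_w,\qquad \tau=\sum_{r\in R}(2-d_R(r))x_r .$$

Part (i) of the next lemma is standard; compare \cite[Section 2]{WHL}. It shows that $\tau\ge0$.

\begin{lem}\label{lem:planar}
\begin{enumerate}[(i)]
\item Each vertex of $R$, and each component of $G[U]$, has at most two neighbours in $R$. Either $G[R]$ is a linear forest, or $G[R]$ is a cycle and $\varepsilon=0$.
\item For every $S\subseteq U$, we have $\sum_{w\in S}d_{S\cup R\cup D}(w)\le 6|S|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Three neighbours in $R$, together with $u$ and $v$, would give a $K_{3,3}$-minor. Suppose that $G[R]$ contains a cycle. If $\varepsilon=1$, or if some vertex of $R$ lies outside this cycle, then $G$ has a $K_5$-minor. This proves (i).

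(ii) Let $C$ be a component of $G[S]$ with $k$ vertices and with $h\le2$ neighbours in $R$. These neighbours, $C$ and $D$ together span at most $3k+3h$ edges, of which $2h$ join $D$ to $R$. So at most $3k+2$ of them meet $C$. At most $3k-3$ lie inside $C$. Hence $C$ contributes at most $6k-1$ to the sum.
\end{proof}

\begin{lem}\label{lem:eig}
The following inequalities hold:
\begin{gather}
x_u\le 1+\frac{\xi}{2\rho},\qquad (\rho-2)z\le 2+\xi,\label{eq:xz}\\
(\rho-2)x(R)\le 2c-\tau+2\xi,\label{eq:R}\\
(\rho-2)(\rho-\varepsilon)\le 2c-\tau+2\xi_0+\tfrac12(\rho+2)\xi_1,\label{eq:master}\\
\rho\xi\le d_U(u)x_u+d_U(v)x_v+(6a-|U_1|)z\le a(x_u+5z),\label{eq:U1}\\
(\rho-6)\xi\le a(x_u+z)+2\rho.\label{eq:U2}
\end{gather}
\end{lem}
\begin{proof}
Subtracting and adding the eigenvalue equations at $u$ and $v$, we get
\begin{equation}\label{eq:hubs}
(\rho+\varepsilon)(x_u-x_v)\le\xi,\qquad \rho-\varepsilon=x(R)+\tfrac12\xi_1 .
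\end{equation}
The first relation gives the bound on $x_u$. A vertex outside $D$ has at most two neighbours in $R$, so $\rho z\le 2+2z+\xi$. This proves \eqref{eq:xz}. Summing the eigenvalue equations over $R$ gives
$$\rho x(R)=2c+\sum_{r\in R}d_R(r)x_r+\sum_{w\in U}d_R(w)x_w\le 2c+2x(R)-\tau+2\xi,$$
which is \eqref{eq:R}. Together with \eqref{eq:hubs}, it yields \eqref{eq:master}.

Next, $\rho\xi=\sum_{w\in U}x(N(w))$. By Lemma \ref{lem:planar}(ii), the degrees of the vertices of $U$ sum to at most $6a$. Exactly $|U_1|$ edges join $U$ to $D$. This gives \eqref{eq:U1}.

To prove \eqref{eq:U2}, let $S_\theta=\{w:x_w>\theta\}$ and $g(\theta)=\sum_{w\in U}d_{S_\theta}(w)$. Then $\rho\xi=\int_0^{x_u}g(\theta)\,d\theta$. If $\theta\ge z$, then $S_\theta\subseteq D$, so $g(\theta)\le a$. If $\theta<z$, then $S:=S_\theta$ properly contains $D$, and
$$e(U\setminus S,S)\le 2(|U\setminus S|+|S|)-4=2a+2|S\cap R|.$$
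By Lemma \ref{lem:planar}(ii), the vertices of $S\cap U$ contribute at most $6|S\cap U|$ to $g(\theta)$. Hence $g(\theta)\le 2a+2|S_\theta\cap R|+6|S_\theta\cap U|$ for $\theta<z$. Integrating, we obtain
$$\rho\xi\le a(x_u-z)+2az+2x(R)+6\xi .$$
Since $x(R)\le\rho$ by \eqref{eq:hubs}, inequality \eqref{eq:U2} follows.
\end{proof}

From \eqref{eq:master} and $2c=t^2-2a$, we obtain
\begin{equation}\label{eq:master2}
(\rho-1)(\rho-2)\le t^2-2a+\tfrac12(\rho+2)\xi .
\end{equation}
As $t\le\rho$, this implies
\begin{equation}\label{eq:arho}
\frac a\rho\le\frac32+\Bigl(\frac14+\frac1{2\rho}\Bigr)\xi\le1.5+0.262\,\xi .
\end{equation}

\begin{lem}\label{lem:xi}
We have $\xi<8$. Consequently, $x_u\le1+\frac4\rho<1.09$ and $z\le\frac{10}{\rho-2}<0.235$.
\end{lem}
\begin{proof}
Dividing \eqref{eq:U2} by $\rho$ and using \eqref{eq:arho}, we get
\begin{equation}\label{eq:boot}
0.865\,\xi\le(x_u+z)(1.5+0.262\,\xi)+2 .
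\end{equation}
Since $x_u+z\le x_u+x_v=2$, this gives $\xi<15$. On the other hand, \eqref{eq:xz} gives $x_u+z\le1.05+0.035\,\xi$. Substituting this in \eqref{eq:boot} yields
$$0.00917\,\xi^2-0.5374\,\xi+3.575\ge0 .$$
This convex quadratic is negative at $8$ and at $15$. Hence $\xi<8$, and the other bounds follow from \eqref{eq:xz}.
\end{proof}

The next lemma is the stability result behind all our theorems.

\begin{lem}\label{lem:stab}
Let $\gamma=2-\frac12(1+\frac2\rho)(x_u+5z)$. Then
\begin{equation}\label{eq:stab}
\gamma a\le t^2-(\rho-1)(\rho-2)\le 3t-2 .
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}[(i)]
\item $\gamma\ge\frac32-\frac{30.5}{t}>0.817$, $a<2t+73$ and $c>800$.
\item If $n\ge6347$, then $\gamma>1.35$, $a<2.23t$ and $z<0.0516$.
\end{enumerate}
\end{lem}
\begin{proof}
The first inequality in \eqref{eq:stab} follows from \eqref{eq:master2} and \eqref{eq:U1}. The second follows from $\rho\ge t$.

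(i) By Lemma \ref{lem:xi},
$$\Bigl(1+\frac2\rho\Bigr)(x_u+5z)\le\Bigl(1+\frac2\rho\Bigr)\Bigl(1+\frac4\rho+\frac{50}{\rho-2}\Bigr)=1+\frac1\rho\Bigl(56+\frac8\rho+\frac{200}{\rho-2}\Bigr)<1+\frac{61}t .$$
This gives the bound on $\gamma$. Since
$$(2t+73)\Bigl(\frac32-\frac{30.5}t\Bigr)=3t+48.5-\frac{2226.5}t>3t-2,$$
we have $a<2t+73$. Therefore $c>t^2/2-2t-73>800$.

(ii) Now $t>112.6$. By (i), $\gamma>1.229$, so $a<2.45\rho$. Lemma \ref{lem:xi} gives $x_u+5z<1.49$, and so $\xi<3.7$ by \eqref{eq:U1}. Then \eqref{eq:xz} gives $x_u<1.0165$ and $z<0.0516$. Hence $\gamma>2-\frac12\times1.018\times1.2745>1.35$, and $a<3t/1.35<2.23t$.
\end{proof}

The exact bound in Theorem \ref{thm:main} comes from the following lemma.

\begin{lem}\label{lem:deg}
If $n\ge6347$, then $\max\{d_G(u),d_G(v)\}\ge n-\sqrt{9n/2+3}$.
\end{lem}
\begin{proof}
Let $j=n-\max\{d_G(u),d_G(v)\}$, and suppose that $2j^2>9n+6$. Then $\sigma:=2j-3t>0$. Put $\mu=\max\{d_U(u),d_U(v)\}$, so that $c+\mu+\varepsilon=n-j$ and $|U_1|\le2\mu$. Recall that $\rho\ge t>112.6$.

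\begin{claim}\label{cl:1}
We have $\varepsilon=1$, $\mu=0$ and $a<1.6\rho$.
\end{claim}
\begin{proof}
Since $(t-2)(t-\varepsilon)-2c=\sigma+2\mu+(1-\varepsilon)(t-4)$, inequality \eqref{eq:master} gives
\begin{equation}\label{eq:c1}
2\mu+(1-\varepsilon)(t-4)<2\xi_0+\tfrac12(\rho+2)\xi_1 .
\end{equation}
We bound $\rho\xi_1=\sum_{w\in U_1}x(N(w))$. The neighbours in $D$ contribute at most $2\mu$. The neighbours in $R\cup U_1$ contribute at most $5|U_1|z$, by Lemma \ref{lem:planar}(ii). Let $T=\{y\in U_0:d_{U_1}(y)\ge3\}$. The neighbours in $U_0$ contribute
$$\sum_{y\in U_0}d_{U_1}(y)x_y\le2\xi_0+\bigl(e(T,U_1)-2|T|\bigr)z\le2\xi_0+2|U_1|z .$$
Thus $\rho\xi_1\le2\mu(1+7z)+2\xi_0$. Also $\rho\xi_0\le6az$ by Lemma \ref{lem:planar}(ii). As $1+2/\rho<1.02$, we deduce from \eqref{eq:c1} that
\begin{equation}\label{eq:c2}
2\mu+(1-\varepsilon)(t-4)<1.02(1+7z)\mu+3.02\,\xi_0,\qquad \xi_0\le\frac{6az}\rho .
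\end{equation}
By Lemma \ref{lem:stab}(ii), $\xi_0\le13.4z<0.7$, and the right side of the first inequality is less than $1.39\mu+2.12$. Hence $\varepsilon=1$ and $\mu\le3$.

Now \eqref{eq:U1} gives $\xi\le(2\mu+6az)/\rho\le0.054+13.4z$, while \eqref{eq:xz} gives $110.6z\le2+\xi$. Therefore $z<0.0212$ and $\xi<0.34$. By \eqref{eq:arho}, $a<1.6\rho$, so $\xi_0\le9.6z<0.204$. Then \eqref{eq:c2} gives $2\mu<1.18\mu+0.62$, which forces $\mu=0$.
\end{proof}

Thus $U=U_0$, $a=j-1$ and $\xi\le9.6z$.

\begin{claim}\label{cl:2}
We have $(\rho-2)\xi\le2az$ and $\tau\ge4/(\rho-1)$.
\end{claim}
\begin{proof}
Each $y\in U$ satisfies $\rho x_y\le2z+\xi\le11.6z$, so $x_y\le z/8$. Let $B=\{w\in U:d_R(w)=2\}$ and $B'=U\setminus B$. By Lemma \ref{lem:planar}(i), the vertices of $B$ in one component of $G[U]$ share their two neighbours in $R$. Since $G$ has no $K_{3,3}$, it follows that $d_B(y)\le2$ for all $y\in U$. With Lemma \ref{lem:planar}(ii), this gives
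$$\sum_{y\in U}d_{B'}(y)=\sum_{w\in B'}\bigl(d_B(w)+d_{B'}(w)\bigr)\le8|B'|.$$
Consequently,
$$\rho\xi=\sum_{w\in U}x(N_R(w))+\sum_{y\in U}\bigl(d_B(y)+d_{B'}(y)\bigr)x_y\le(2a-|B'|)z+2\xi+|B'|z=2az+2\xi .$$

Since $\varepsilon=1$, the graph $G[R]$ is a linear forest. If it has an isolated vertex, then it has at least two components. As all entries on $R$ are at least $2/\rho$, we get $\tau\ge8/\rho\ge4/(\rho-1)$. Otherwise, the least entry $x$ on $R$ satisfies $\rho x\ge2+x$, and $\tau\ge2x\ge4/(\rho-1)$.
\end{proof}

By Claim \ref{cl:2} and \eqref{eq:xz}, $(\rho-2)^2\xi\le2a(2+\xi)$. Note that $(t-2)^2>2a$, because $a<2.23t$. So \eqref{eq:master} yields
$$(\rho-1)(\rho-2)+\frac4{\rho-1}\le t^2-2a+\frac{8a}{(\rho-2)^2-2a}.$$
For $\rho\ge t$, the left side increases with $\rho$ and the right side decreases. We may therefore replace $\rho$ by $t$. Since $2a=3t-2+\sigma$, we obtain
\begin{equation}\label{eq:sigma}
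\sigma\le\frac{8a}{(t-2)^2-2a}-\frac4{t-1}.
\end{equation}
We use \eqref{eq:sigma} three times. First, $a<2.23t$ gives $\sigma<1$, so $2a<3t$. This gives $\sigma<\frac{12}{t-7}-\frac4t<0.08$, so $2a<3t-1.92$. This in turn gives
$$t\sigma<\frac{t(12t-7.68)}{t^2-7t+5.92}-\frac{4t}{t-1}=8+\frac{76.32t-71.04}{t^2-7t+5.92}-\frac4{t-1}<8+\frac{76.4}{t-6}-\frac4{t-1}.$$
The last step is equivalent to $0.08t^2-5.84t+26.048>0$, which holds for $t\ge73$.

Consider the integer $\Delta=2j^2-9(n-2)=3t\sigma+\sigma^2/2$. We have shown that
$$24<\Delta<h(t):=24.0032+\frac{229.2}{t-6}-\frac{12}{t-1}.$$
The function $h$ is decreasing, with $h(112.6)<26.05$ and $h(115.3)<25.996$. Thus $\Delta\in\{25,26\}$. Modulo $9$, we have $\Delta\equiv2j^2\in\{0,2,5,8\}$. Hence $\Delta=26$ and $j\equiv\pm2\pmod 9$. Now $2j^2=9n+8\ge57131>2\times169^2$, so $j\ge173$ and $n\ge6650$. But then $t>115.3$ and $\Delta<26$, a contradiction.
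\end{proof}

\section{The structural theorems for spectral extremal planar graphs}\label{sec:str}

In this section, we prove Theorem \ref{thm:main} and the positive part of Theorem \ref{thm:fam}. We keep the notation of Section \ref{sec:key}.

Suppose that $a>0$. Form $G^*$ from $G$ by deleting all edges that meet $U$ and joining every vertex of $U$ to $u$ and $v$. If $G[R]$ is a cycle, also delete an edge $rr'$ of this cycle for which $x_r+x_{r'}$ is smallest. Then $G^*\subseteq K_2+P_{n-2}$, so $G^*$ is planar. This operation and the exchange argument in (ii) below follow \cite[Section 3]{WHL}.

\begin{lem}\label{lem:star}
Suppose that $a>0$.
\begin{enumerate}[(i)]
\item We have $\rho(G^*)>\rho$.
\item If $F\subseteq G^*$ and $|V(F)|<n-a$, then $F\subseteq G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $Y$ agree with $X$ on $D\cup R$ and equal $2/\rho$ on $U$. The eigenvalue equations on $D\cup R$ give
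$$Q(G^*,\rho,Y)=\frac{4a}\rho-\sum_{w\in U}x_w\,x(N_{D\cup R}(w))-2x_rx_{r'},$$
where the last term is absent if $G[R]$ is not a cycle. By \eqref{eq:U1} and Lemma \ref{lem:xi}, the sum is at most
$$\xi(x_u+2z)\le\frac a\rho(x_u+5z)(x_u+2z)<\frac{3.54a}\rho .$$
By \eqref{eq:R}, $\xi<8$ and $c>800$, we have
$$2x_rx_{r'}\le2\Bigl(\frac{x(R)}c\Bigr)^2\le2\Bigl(\frac{2.02}{\rho-2}\Bigr)^2<\frac{0.21}\rho .$$
Hence $Q(G^*,\rho,Y)>0$.

(ii) Fix a copy of $F$ in $G^*$. If it avoids $D$, then all its edges belong to $G$. Otherwise, it has at most $|V(F)|-1\le c$ vertices in $R\cup U$. We can then move its vertices in $U$ to distinct unused vertices of $R$. Since the vertices of $U$ have no neighbours in $G^*$ outside $D$, this produces a copy of $F$ in $G^*[D\cup R]\subseteq G$.
\end{proof}

In both theorems, $K_{2,n-2}$ contains no forbidden graph. So an extremal graph $G$ has $\rho\ge t$, and Section \ref{sec:key} applies. It suffices to prove that $a=0$. Indeed, $G$ is then connected and $x_u=x_v$ by symmetry, which gives (i), and (ii) follows from Lemma \ref{lem:planar}(i).

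{\flushleft\it Proof of Theorem \ref{thm:main}.}
Let $m=|V(F)|$, and suppose that $a>0$. By Lemma \ref{lem:star}(i) and the extremality of $G$, we have $F\subseteq G^*$. We obtain a contradiction by showing that $F\subseteq G$.

{\flushleft{\it Case 1.} At least one of $K_2+(n-2)K_1$ and $2K_1+C_{n-2}$ is $F$-free.}

These planar graphs have spectral radii $\rho_1=\frac12(1+\sqrt{8n-15})$ and $1+\sqrt{2n-3}>\rho_1$, respectively. So $\rho\ge\rho_1$. Since $\rho_1(\rho_1-1)=t^2$, Lemma \ref{lem:stab} gives
$$1.35a<t^2-(\rho_1-1)(\rho_1-2)=2(\rho_1-1)<2t .$$
As $t>112.6$, it follows that
$$a<1.482t<1.5t-2<\sqrt{9n/2+3}-2<n-m .$$
Hence $F\subseteq G$ by Lemma \ref{lem:star}(ii).

{\flushleft{\it Case 2.} Both $K_2+(n-2)K_1$ and $2K_1+C_{n-2}$ contain $F$.}

Since $F\not\subseteq K_{2,n-2}$, a copy of $F$ in $K_2+(n-2)K_1$ must use the edge of $K_2$. Thus $F$ has an edge $pq$ such that every edge of $F$ contains $p$ or $q$. No two vertices of degree greater than $4$ are adjacent in $2K_1+C_{n-2}$, so we may assume that $d_F(q)\le4$. Let $F'$ be the subgraph of $F$ induced by $q$ and its neighbours. It has at most five vertices, and every other vertex of $F$ is isolated or is a leaf adjacent to $p$.

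Fix a copy of $F$ in $G^*$. If $p$ lies outside $D$, then $d_F(p)\le4$, so $F$ has at most eight non-isolated vertices. Applying Lemma \ref{lem:star}(ii) to the subgraph they induce, we get $F\subseteq G$.

Now suppose that $p$ lies in $D$. Interchanging $u$ and $v$ is an automorphism of $G^*$. So we may assume that $p$ is placed at a vertex $u^*\in D$ with $d_G(u^*)=\max\{d_G(u),d_G(v)\}$. Move the vertices of $F'$ that lie in $U$ to vertices of $R$ not used by $F'$. This gives a copy of $F'$ in $G$ with $p$ at $u^*$. By Lemma \ref{lem:deg} and \eqref{eq:range}, $d_G(u^*)>m-2$. Hence $u^*$ has at least $m-|V(F')|$ neighbours in $G$ outside this copy. Placing the remaining vertices of $F$ on these neighbours, we get $F\subseteq G$. \qed

{\flushleft\it Proof of the positive part of Theorem \ref{thm:fam}.}
If $0<a<n-m$, then by Lemma \ref{lem:star}, $G^*$ is an $\mathcal F$-free planar graph with $\rho(G^*)>\rho$. This is impossible, so it is enough to show that $a=0$ or $a<n-m$.

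Under (a), Lemma \ref{lem:stab}(i) gives $a<\sqrt{8n}+73\le n-m$.

Under (b), let $\lambda=\rho(K_2+H)$, so that $t\le\lambda\le\rho$. The quantity in Lemma \ref{lem:test} is then nonpositive, which means that $t^2-(\lambda-1)(\lambda-2)\le4\ell/(\lambda-2)$. By Lemma \ref{lem:stab},
$$a\le\frac{4\ell}{0.817(t-2)}<\frac\ell8 .$$
Thus $a=0$ if $\ell\le8$, and $a<n-m$ if $m\le n-\ell/8$. \qed

\section{Sharpness of the bounds}

Throughout this section, $s=2/(t-2)$.

{\flushleft\it Proof of Theorem \ref{thm:sharp}.}
An extremal graph is connected. Otherwise, keep only the edges of a component of largest spectral radius, and join one vertex outside it to a vertex of degree at most $5$ inside it. This increases the spectral radius and creates no $T_m$.

As $m\le n-1$, adding any edge to $K_{2,n-2}$ creates a copy of $T_m$. It therefore suffices to find a planar graph $G_0$ of order $n$ with maximum degree $m-2$ and $\rho(G_0)>t$.

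Put $j=n-m+2$, $b=j-1$ and $\sigma=2j-3t$. Start with $K_2+P_{m-3}$, and choose two consecutive vertices $r,r'$ in the middle of $P_{m-3}$. Join $r$ and $r'$ to all vertices of a new path $P_b$. The resulting graph $G_0$ consists of two planar graphs glued along the edge $rr'$, so it is planar. It has order $n$ and maximum degree $\max\{m-2,b+4\}=m-2$.

Let $\eta\ge0$. Begin with the vector that equals $1$ on $K_2$, $s$ on $P_{m-3}$ and $0$ on $P_b$. By Lemma \ref{lem:test}, its value of $Q(G_0,t,\cdot)/s^2$ is $-\sigma(t-2)/2-2$. We make three changes.
\begin{itemize}
\item Change the entries at both ends of $P_{m-3}$ to $(1-1/t)s$. This adds $2/t$.
\item Change the entries at $r$ and $r'$ to $(1+\eta)s$. This adds $-2(t-1)\eta^2$.
\item Change the entries on $P_b$ to $\frac{2(1+\eta)s}{t-2}$. This adds $(1+\eta)^2\bigl(\frac{4b}{t-2}-\frac8{(t-2)^2}\bigr)$.
\end{itemize}
Hence $\rho(G_0)>t$ provided that
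$$\Phi:=-\frac{\sigma(t-2)}2-2+\frac2t-2(t-1)\eta^2+(1+\eta)^2\Bigl(\frac{4b}{t-2}-\frac8{(t-2)^2}\Bigr)>0 .$$

In case (a), we have $4j^2\le9t^2+48$, so $\sigma<8/t$. Take $\eta=0$. Since $4b=6t-4+2\sigma$,
$$\Phi=4-\sigma\Bigl(\frac{t-2}2-\frac2{t-2}\Bigr)+\frac2t+\frac8{t-2}-\frac8{(t-2)^2}>0 .$$

In case (b), we have $j=169$, $b=168$ and $t^2=12688$. Also $9n/2+3=169^2-1$, so \eqref{eq:range} does hold for $T_m$. Here $112.641<t<112.642$ and $\sigma=52/(338+3t)<0.07694$. Taking $\eta=0.028$, we obtain
$$\Phi>-4.2564-2+0.0177-0.1751+6.4177>0 .$$
This completes the proof. \qed

{\flushleft\it Proof of the last assertion of Theorem \ref{thm:fam}.}
Let $\mathcal F$ consist of the two graphs obtained by adding one edge to $K_{2,m-2}$. Then $K_{2,n-2}$ is $\mathcal F$-free, but it ceases to be so when any edge is added.

Put $b=n-m+1$, so that $b\le\sqrt{8n}-4<2t-3$. Form $G_0$ from $K_2+P_{m-3}$ by attaching $b$ leaves to one vertex of $K_2$. This planar graph of order $n$ contains no $K_{2,m-2}$, so it is $\mathcal F$-free. Let $Y$ equal $1$ on $K_2$, $s$ on the path and $1/t$ on the leaves. By Lemma \ref{lem:test},
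$$Q(G_0,t,Y)=s(3t-2-2b-2s)+\frac bt=s\Bigl(3t-2-\frac{3b}2-\frac bt-2s\Bigr)>s\Bigl(\frac12-2s\Bigr)>0 .$$
Thus $\rho(G_0)>t$, and no extremal graph contains $K_{2,n-2}$. \qed

\section{Proof of Theorem \ref{thm:app}}

We need to compare the graphs $K_2+H$ for different linear forests $H$. The next lemma was proved in \cite{WHL} for $n$ exponentially large in $q$. Zhang \cite[Lemma 1.1]{Zha} removed that restriction by counting walks. We include a short proof for completeness.

\begin{lem}\label{lem:shift}
Let $p\ge q\ge1$, and let $L$ be a linear forest. Put $H=P_p\cup P_q\cup L$ and $H'=P_{p+1}\cup P_{q-1}\cup L$. Then $\rho(K_2+H')>\rho(K_2+H)$.
\end{lem}
\begin{proof}
Write $\lambda=\rho(K_2+H)>2$ as $\lambda=\theta+1/\theta$ with $0<\theta<1$. The $i$th entry of $(\lambda I-A(P_k))^{-1}\mathbf 1$ is $\frac1{\lambda-2}\bigl(1-\frac{\theta^i+\theta^{k+1-i}}{1+\theta^{k+1}}\bigr)$. These entries sum to
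$$f(k)=\frac1{\lambda-2}\Bigl(k+\frac2{1-\theta}-\frac{2(1+\theta)}{(1-\theta)(1+\theta^{k+1})}\Bigr).$$
We have $f(0)=0$. Also $f$ is strictly convex on $[0,\infty)$, because $1/(1+\theta^{k+1})$ is strictly concave there.

For a linear forest $J$ with components $P_{k_i}$, let $Y_J$ equal $1$ on $K_2$ and $2(\lambda I-A(J))^{-1}\mathbf 1$ on $J$. Then $Q(K_2+J,\lambda,Y_J)=2-2\lambda+4\sum_if(k_i)$. This is zero for $J=H$, since $Y_H$ is the Perron vector of $K_2+H$. By strict convexity, it is positive for $J=H'$.
\end{proof}

\subsection{Forbidding a wheel}

{\flushleft\it Proof of Theorem \ref{thm:app}(i).}
Let $G\in\SPEX(n,W_k)$. For $k=3,4$, Theorem \ref{thm:fam}(a) applies. If $k=3$, then $G$ is triangle-free, so $G\cong K_{2,n-2}$. If $k=4$, then $G\cong K_2+(n-2)K_1$ or $G\subseteq2K_1+C_{n-2}$. The graph $2K_1+C_{n-2}$ is $K_4$-free and has the larger spectral radius, so it is the unique extremal graph.

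Let $k\ge5$. For a linear forest $H$, the graph $K_2+H$ is $W_k$-free if and only if $H$ contains no $P_{k-2}$. Indeed, a wheel $W_k$ centred in $K_2$ exists exactly when $P_{k-2}\subseteq H$. If $P_{k-2}\not\subseteq H$, the vertices of $H$ have degree less than $k-1$ in $K_2+H$, and so cannot be the centre.

In particular, $W_{n,k}$ is $W_k$-free. Its linear forest has $\ell=\lceil\frac{n-2}{k-3}\rceil\le n/2$ components. If $\ell\ge9$, then $k<n/8+3\le n-\ell/8$. Hence Theorem \ref{thm:fam}(b) applies. Let $u,v$ be the two vertices it provides, and put $H=G-\{u,v\}$.

We claim that $uv\in E(G)$. If $k=5$, then $H$ has no $P_3$, because $2K_1+P_3\cong W_5$. So $K_2+H$ is planar and $W_5$-free, and the claim follows from extremality. If $k\ge6$, then $\ell\le n/3$. Apply Lemma \ref{lem:test} to $W_{n,k}$ with $\lambda=1+\sqrt{2n-3}$. Since $\lambda(\lambda-2)=2(n-2)$, we have $s^2<2.1/(n-2)$ and $Q=2-2\ell s^2>0$. Thus $\rho(G)\ge\rho(W_{n,k})>\rho(2K_1+C_{n-2})$, which proves the claim.

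So $G=K_2+H$, where the components of $H$ are paths of order at most $k-3$. By Lemma \ref{lem:shift}, at most one of them has order less than $k-3$. Hence $G\cong W_{n,k}$. \qed

\subsection{Forbidding a friendship graph or a matching}

{\flushleft\it Proof of Theorem \ref{thm:app}(ii).}
Let $\nu$ denote the matching number. For a linear forest $H$ of order $n-2$, we first show that $K_2+H$ is $F$-free if and only if $\nu(H)\le k-2$. A matching of size $k-1$ in $H$ extends to a copy of $F$, because $|V(F)|\le n$. Conversely, suppose that $\nu(H)\le k-2$. Then $\nu(K_2+H)\le k$. Moreover, the neighbourhood of a vertex of $K_2$ has matching number at most $k-1$, and every other vertex has degree less than $2k$. So $K_2+H$ contains neither $(k+1)K_2$ nor $F_k$.

In particular, $M_{n,k}$ is $F$-free. Its linear forest has $\ell=n-2k+2$ components, and $|V(F)|\le n-\ell+4\le n-\ell/8$ if $\ell\ge9$. Hence Theorem \ref{thm:fam}(b) applies to each $G\in\SPEX(n,F)$. Let $u,v$ be the two vertices it provides, with $x_u=x_v=1$, and put $H=G-\{u,v\}$.

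Suppose that $uv\notin E(G)$. Since $G$ is $F$-free, $\nu(H)\le k-1$. If $H$ is a cycle, delete one of its edges. Then, if any edge remains, delete the edges at a neighbour of a leaf, which lowers the matching number. After at most three deletions, we have a linear forest $H'$ with $\nu(H')\le k-2$. The planar graph $K_2+H'$ is $F$-free, and Lemma \ref{lem:xi} gives
$$Q(K_2+H',\rho(G),X)\ge2(1-3z^2)>0 .$$
This contradicts extremality.

Therefore $G=K_2+H$, where $H$ is a linear forest with $\nu(H)\le k-2$. So $H$ has $e\le2k-4$ edges. Repeated use of Lemma \ref{lem:shift} with $q\ge2$ transforms $H$ into $P_{e+1}$ together with isolated vertices, and each step strictly increases the spectral radius. The resulting join is a subgraph of $M_{n,k}$. Hence $\rho(G)\le\rho(M_{n,k})$, with equality only if $G\cong M_{n,k}$. \qed

\end{document}
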